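\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{conj}[theo]{Conjecture}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{exem}[theo]{Example}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}

\title{On Fox's trapezoidal conjecture for short Murasugi sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Azarpendar, Juh\'asz, and K\'alm\'an showed that Fox's trapezoidal conjecture holds for diagrammatic Murasugi sums of special alternating links in which every sum has length less than three. We give a short proof that uses only Crowell's spanning tree model. A sum of length two is a four-edge cut in Crowell's graph, and its effect is found by following a single walk across the cut. The special alternating case, which the earlier proofs quote, is proved here as well, using shortest paths and the Alexandrov--Fenchel inequality. We also recover the theorem on twist-concentrated links and the Hirasawa--Murasugi inequality for short sums.
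\end{abstract}

\maketitle
\tableofcontents

\section{Overview}

A polynomial is \emph{trapezoidal} if its coefficients $a_0,\dots,a_d$, read from the lowest term to the highest, form a symmetric sequence with
\[
0<a_0<\dots<a_k=\dots=a_{d-k}>\dots>a_d
\]
for some $k\le d/2$. The number $d$ is its \emph{span}. Section~\ref{sec:fox} concerns the following conjecture.

\begin{conj}[Fox \cite{Fox}]\label{conj:fox}
If $L$ is a non-split alternating link, then $\Delta_L(-t)$ is trapezoidal up to sign.
\end{conj}

All diagrams are oriented and lie in $S^2$. Viewing crossings as bands between Seifert circles, each crossing lies on one side of any given Seifert circle $C$. The \emph{length} of $C$ is half the number of arcs of $C$ that join crossings on opposite sides of $C$. A diagram is \emph{special} if all its Seifert circles have length zero. Cutting an alternating diagram along its circles of positive length exhibits it as a diagrammatic Murasugi sum of special alternating diagrams, and the lengths of these circles are, by definition, the lengths of the sums. Hence the main theorem of Azarpendar, Juh\'asz, and K\'alm\'an \cite[Theorem~2.23]{AJK} reads as follows.

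\begin{theo}\label{thm:main}
Conjecture~\ref{conj:fox} holds for every link with a connected alternating diagram whose Seifert circles all have length less than three.
\end{theo}

Our purpose is to give a simpler proof. The table compares it with the two existing ones, and Subsection~\ref{sub:intro} gives more background.

\begin{center}
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|p{3.3cm}||p{4.3cm}|p{3.6cm}|}
\hline
Reference & Sums of length two & Special alternating links\\
\hline
\textbf{Azarpendar, Juh\'asz, K\'alm\'an} \cite{AJK} & Case analysis of dual pairs of trees in the Tait graphs & Quoted from \cite{HMV}\\
\textbf{M\'esz\'aros, Sherman-Bennett, Vidinas} \cite{MSV} & Dimers on face-crossing incidence graphs & Quoted from \cite{HMV}\\
This paper & One walk across a four-edge cut & Proved by shortest paths and mixed volumes\\
\hline
\end{tabular}
\end{center}

In Subsection~\ref{sub:crowell}, we recall Crowell's formula and prove two elementary lemmas. In Subsection~\ref{sub:special}, we treat special alternating links, and in Subsection~\ref{sub:sums}, we prove Theorem~\ref{thm:main}. Apart from the symmetry of the Alexander polynomial and its multiplicativity under connected sum, the proof quotes only two results, both classical: Theorem~\ref{thm:crowell} of Crowell and Murasugi, and the Alexandrov--Fenchel inequality.

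The remaining parts are not needed for Theorem~\ref{thm:main}. In Subsection~\ref{sub:twist}, we reprove the other case of Conjecture~\ref{conj:fox} settled in \cite{AJK}, that of twist-concentrated links. In Section~\ref{sec:HM}, we deduce the Hirasawa--Murasugi inequality for the links in Theorem~\ref{thm:main}.

\section{Fox's trapezoidal conjecture}\label{sec:fox}

\subsection{Introduction}\label{sub:intro}

\textbf{Hartley} \cite{Har} proved Conjecture~\ref{conj:fox} for two-bridge links. \textbf{Murasugi} \cite{Mur85} proved it for a family of alternating arborescent links, by an induction on products and sums of trapezoidal polynomials. Lemma~\ref{lem:trap} below is a version of his Proposition~2.1.

\textbf{Hafner, M\'esz\'aros, and Vidinas} \cite{HMV} established log-concavity for special alternating links. They refined Crowell's polynomial to several variables and applied the theory of Lorentzian polynomials. \textbf{K\'alm\'an, M\'esz\'aros, and Postnikov} \cite{KMP} gave a second proof.

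\textbf{Azarpendar, Juh\'asz, and K\'alm\'an} \cite{AJK} used this as the base of an induction on Murasugi sums. They gave the details for plumbings and indicated the changes needed for Theorem~\ref{thm:main}. \textbf{M\'esz\'aros, Sherman-Bennett, and Vidinas} \cite{MSV} then found a shorter proof in full generality, using dimers. We keep the induction of these two papers. The identity in Lemma~\ref{lem:cut} is also theirs, and up to normalization it is an instance of Conway's formula for a sum of two tangles \cite{Con}. What changes is its proof. In Crowell's model there are no signs, the weights do not depend on the root, and each of the four factors can be read off directly.

\textbf{Gao and Yuan} \cite{GY1,GY2} extended the special alternating case to flat vector arrangements, first by the $g$-theorem and then by applying the Alexandrov--Fenchel inequality to a family of projected hypersimplices. \textbf{Setiabrata} \cite{Set} gave another proof, using the Cayley trick and Gr\"obner geometry. Our argument for this case needs only two polytopes. It combines three known ideas: the triangulation of a root polytope by complements of arborescences, due to K\'alm\'an and Murakami \cite{KM} for plane graphs and to T\'othm\'er\'esz \cite{Tot} for Eulerian digraphs; the Cayley trick \cite{HRS}; and Stanley's use of mixed volumes in enumeration \cite{Sta}. We prove what we need of them directly.

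\subsection{Crowell's formula and trapezoidal polynomials}\label{sub:crowell}

Let $D$ be an alternating diagram with $c\geq1$ crossings and $s$ Seifert circles, and put $d(D):=c-s+1$. The \emph{Crowell graph} $G_D$ has the crossings as vertices and the arcs between them as edges. Each edge is directed from its overcrossing end (the tail) to its undercrossing end (the head). Of the two edges entering a crossing, the one to the right of the over-strand has weight $t$, and the other has weight $1$.

Seifert's smoothing pairs each incoming edge with an outgoing one, so every Seifert circle is a directed cycle of $G_D$. Draw a crossing with both strands pointing up. For either sign of the crossing, the incoming edge of weight $t$ belongs to the right-hand Seifert circle. Hence, with the circles oriented by the link,
\begin{equation}\label{eq:side}
\parbox{0.8\textwidth}{an edge has weight $t$ exactly when its head lies to the left of the Seifert circle containing the edge.}
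\end{equation}

A \emph{selection} on a set of crossings picks one incoming edge at each of them. Its weight is the product of the weights of the picked edges. The \emph{walk} from a crossing goes backwards along the edge picked there, then backwards along the edge picked at the next crossing, and so on. Mark an edge $e$. A selection on all crossings is \emph{admissible} if every walk passes along $e$. Let $P(D,e)$ be the total weight of the admissible selections.

An admissible selection consists of $e$ together with an \emph{arborescence} rooted at the head of $e$; that is, a spanning tree directed away from that crossing. So $P(D,e)$ is Crowell's spanning tree polynomial multiplied by the weight of $e$. It is zero if $D$ is disconnected.

\begin{theo}[Crowell \cite{Cro}; for the span, also Murasugi \cite{Mur58}]\label{thm:crowell}
If $D$ is a connected alternating diagram of $L$, then $P(D,e)$ equals $\Delta_L(-t)$ up to a factor $\pm t^k$. Its span is $d(D)=2g(L)+|L|-1$, where $g(L)$ is the genus and $|L|$ is the number of components.
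\end{theo}

In particular, the coefficient sequence of $P(D,e)$ is symmetric. The next lemma is a case of the connectivity of greedoid bases \cite{BKL}.

\begin{lemm}\label{lem:gaps}
The polynomial $P(D,e)$ has no zero coefficient between two non-zero ones. The same holds if we sum only over the admissible selections with prescribed edges at some of the crossings.
\end{lemm}

\begin{proof}
Let $S$ and $S'$ be admissible. Change $S$ into $S'$ one crossing at a time, in increasing order of the number of steps that the $S'$-walk needs to pass along $e$. Each intermediate selection is admissible, since a walk follows $S$ until it passes along $e$ or meets a treated crossing, and in the latter case it follows $S'$ to $e$. Each step keeps the edges common to $S$ and $S'$, and changes the exponent of $t$ by at most one.
\end{proof}

Write $[m]:=t^{(m-1)/2}+t^{(m-3)/2}+\dots+t^{-(m-1)/2}$. A polynomial with symmetric coefficients $a_0,\dots,a_d$, shifted so as to be centred at $t^0$, equals
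\[
\sum_{0\le i\le d/2}(a_i-a_{i-1})\,[d+1-2i],\qquad a_{-1}:=0.
\]
We say that $[m]$ \emph{occurs} if its multiplicity in this sum is positive. The polynomial is trapezoidal if and only if no multiplicity is negative and, whenever $[m]$ occurs with $m<d+1$, so does $[m+2]$.

\begin{lemm}\label{lem:trap}
Let $f$ and $h$ be trapezoidal, of spans $d$ and $d'$.
\begin{enumerate}
\item The product $fh$ is trapezoidal.
\item If $f$ and $h$ have the same centre and $d'=d-2$, then $f+h$ is trapezoidal.
\end{enumerate}
\end{lemm}

\begin{proof}
No multiplicity is negative in either case, because
\begin{equation}\label{eq:CG}
[a][b]=[a+b-1]+[a+b-3]+\dots+[\,|a-b|+1\,].
\end{equation}
For (1), let $m<d+d'+1$, and suppose that $[m]$ occurs in $[a][b]$, where $[a]$ occurs in $f$ and $[b]$ occurs in $h$. If $m<a+b-1$, then $[m+2]$ occurs in $[a][b]$. Otherwise, we may assume that $a<d+1$. Then $[a+2]$ occurs in $f$, and $[m+2]$ occurs in $[a+2][b]$. For (2), the only occurring $[m]$ with $m<d+1$ whose successor is missing from its own summand is $[d-1]$ in $h$, and $[d+1]$ occurs in $f$.
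\end{proof}

\subsection{Special alternating links}\label{sub:special}

The goal of this subsection is the following result of Hafner, M\'esz\'aros, and Vidinas.

\begin{theo}\label{thm:special}
If $D$ is a connected special alternating diagram, then $P(D,e)$ is log-concave and trapezoidal.
\end{theo}

We use the Alexandrov--Fenchel inequality in the following form \cite[Sections~5.1 and~7.3]{Sch}. For non-empty compact convex sets $K,K'\subset\R^m$, there are numbers $V_0,\dots,V_m$ such that, for all $x,y>0$,
\begin{equation}\label{eq:AF}
\Vol(xK+yK')=\sum_{k=0}^m\binom mk V_k\,x^ky^{m-k},
\end{equation}
and $V_k^2\ge V_{k-1}V_{k+1}$ for $0<k<m$.

\begin{proof}[Proof of Theorem~\ref{thm:special}]
Let $E=E_1\sqcup E_t$ be the edge set of $G_D$, partitioned by weight, so that $|E_1|=|E_t|=c$. As $D$ is special, \eqref{eq:side} shows that each of $E_1$ and $E_t$ is a union of Seifert circles, hence of edge-disjoint directed cycles. Let $r$ be the head of $e$, and let $n_k$ be the number of arborescences rooted at $r$ with $k$ edges of weight $t$. The $n_k$ are the coefficients of $P(D,e)$, up to a shift.

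For a real function $p$ on the crossings, define $\delta p\in\R^E$ by $\delta p(u\to v):=p(u)-p(v)$. Let $W$ be the quotient of $\R^E$ by all such vectors, with the image of $\mathbb Z^E$ as its lattice. For any spanning tree $T$, each class has a unique representative that vanishes on $T$. This identifies $W$ with $\R^{E\setminus T}$ and its lattice with $\mathbb Z^{E\setminus T}$. Since $\delta p$ sums to zero on directed cycles, the sums $\ell(E_1)$ and $\ell(E_t)$ depend only on the class of $\ell\in\R^E$. Their common level sets in $W$ are parallel affine spaces of dimension $c-1$, in which we normalize volume by the lattice.

Let $K,K'\subset W$ be the convex hulls of the classes of the unit vectors indexed by $E_1$ and by $E_t$, respectively. For $x,y>0$,
\[
xK+yK'=\{\text{classes of }\ell\ge0\text{ with }\ell(E_1)=x\text{ and }\ell(E_t)=y\}.
\]
For an arborescence $T$ rooted at $r$, let $Q_T$ consist of the classes of those such $\ell$ that vanish on $T$. We claim that the $Q_T$ tile $xK+yK'$.

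Given $\ell\ge0$, regard it as an assignment of lengths to the edges, and let $p(v)$ be the length of a shortest directed path from $r$ to $v$. Such paths exist, as $G_D$ is a connected union of directed cycles. Then $\ell+\delta p$ is non-negative and vanishes on an arborescence of shortest paths. So the $Q_T$ cover $xK+yK'$.

Now suppose that an interior point of $Q_T$ lies in $Q_{T'}$. It has representatives $\ell\ge0$ and $\ell'=\ell+\delta p\ge0$, with $p(r)=0$, such that $\ell$ vanishes exactly on $T$ and $\ell'$ vanishes on $T'$. Summing $\ell'$ along the path from $r$ to $v$ in $T$ gives $p(v)\le0$, and summing it along the path in $T'$ gives $p(v)\ge0$. So $\ell=\ell'$, and hence $T=T'$. This proves the claim.

If $T$ has $k$ edges of weight $t$, then $|E_1\setminus T|=k+1$ and $|E_t\setminus T|=c-k$. In the coordinates $\R^{E\setminus T}$, the tile $Q_T$ is therefore the product of a standard $k$-simplex dilated by $x$ and a standard $(c-1-k)$-simplex dilated by $y$. Thus
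\[
\Vol(xK+yK')=\sum_{k=0}^{c-1}n_k\,\frac{x^k}{k!}\,\frac{y^{c-1-k}}{(c-1-k)!}.
\]
Comparing with \eqref{eq:AF}, we get $n_k=(c-1)!\,V_k$, so $(n_k)$ is log-concave. By Lemma~\ref{lem:gaps}, its non-zero terms are consecutive. Their successive ratios are non-increasing, so these terms strictly increase, then stay constant, and then strictly decrease. By symmetry, $P(D,e)$ is trapezoidal.
\end{proof}

\subsection{Murasugi sums of length less than three}\label{sub:sums}

Let $D$ be a connected alternating diagram with a Seifert circle $C$ of positive length. Let $A$ and $B$ be the sets of crossings on the two sides of $C$. The two Murasugi summands are the diagram $D_A$, obtained by keeping $C$ and erasing all bands and circles on the side of $B$, and the analogous diagram $D_B$. Both are connected, and counting crossings and circles gives
\begin{equation}\label{eq:span}
d(D_A)+d(D_B)=d(D).
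\end{equation}
If $C$ has length one, then $D$ is the connected sum of $D_A$ and $D_B$.

Suppose that $C$ has length two. Every other Seifert circle stays on one side of $C$, so exactly four edges of $G_D$ run between $A$ and $B$. In their order along the directed cycle $C$, call them $e_1,f_1,e_2,f_2$, where the $e_i$ go from $A$ to $B$ and the $f_i$ go from $B$ to $A$. Cut these four edges. On each side, the loose ends can be rejoined without new crossings in two ways:
\[
\begin{array}{ll}
D_A:\ e_1\text{ to }f_1,\ \ e_2\text{ to }f_2;\qquad &
D_A':\ e_1\text{ to }f_2,\ \ e_2\text{ to }f_1;\\[2pt]
D_B:\ f_2\text{ to }e_1,\ \ f_1\text{ to }e_2;\qquad &
D_B':\ f_1\text{ to }e_1,\ \ f_2\text{ to }e_2.
\end{array}
\]
Thus $D_A'$ comes from $D_A$ by cutting the empty disk bounded by $C$ into two disks, and likewise for $D_B'$. In particular, these diagrams are oriented, and
\begin{equation}\label{eq:span2}
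d(D_A')=d(D_A)-1,\qquad d(D_B')=d(D_B)-1.
\end{equation}
Every new edge joins an overcrossing end to an undercrossing end, so all these diagrams are alternating. No weight changes, as the weight of an edge is determined at its head. In each of the four diagrams, we mark the new edge containing half of $e_1$, and again call it $e_1$.

\begin{lemm}\label{lem:cut}
If $C$ has length two, then
\[
P(D,e_1)=P(D_A,e_1)\,P(D_B,e_1)+P(D_A',e_1)\,P(D_B',e_1).
\]
\end{lemm}

\begin{proof}
Call a selection on $A$ \emph{acyclic} if every walk from $A$ leaves $A$, necessarily along $f_1$ or $f_2$. Define acyclic selections on $B$ in the same way; their walks leave along $e_1$ or $e_2$. An admissible selection on $D$ is acyclic on both sides. Conversely, for a pair of acyclic selections, every walk passes along $e_1$ or $e_2$. So the pair is admissible if and only if the walk from the tail of $e_2$ passes along $e_1$.

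This walk leaves $A$ along some $f_j$. It then leaves $B$ either along $e_1$, or along $e_2$, in which case it closes up and never meets $e_1$. Hence
\[
P(D,e_1)=\alpha_1\beta_1+\alpha_2\beta_2,
\]
where $\alpha_j$ is the total weight of the acyclic selections on $A$ for which the walk from the tail of $e_2$ leaves along $f_j$, and $\beta_j$ is the total weight of the acyclic selections on $B$ for which the walk from the tail of $f_j$ leaves along $e_1$.

Each of the four smaller diagrams has two new edges, one of them marked. As above, a selection on it is admissible if and only if it is acyclic and the walk from the tail of the unmarked new edge meets the marked edge before the unmarked one. For $D_A$, $D_A'$, $D_B$, and $D_B'$, this is exactly the condition that defines $\alpha_1$, $\alpha_2$, $\beta_1$, and $\beta_2$, respectively.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
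We use induction on the number of crossings of the given diagram $D$. A diagram without crossings is the unknot, and special diagrams are covered by Theorem~\ref{thm:special}. Otherwise, choose a Seifert circle $C$ of length one or two. In each diagram constructed above, $C$ is replaced by one or two circles of length zero, and the remaining circles keep their lengths. So the induction hypothesis applies to each of these diagrams that is connected.

If $C$ has length one, we are done by the multiplicativity of $\Delta$ and Lemma~\ref{lem:trap}(1). If it has length two, write the identity of Lemma~\ref{lem:cut} as $P=F+F'$. By Lemma~\ref{lem:trap}(1), Theorem~\ref{thm:crowell}, and equations \eqref{eq:span} and \eqref{eq:span2}, the product $F$ is trapezoidal of span $d(D)$, while $F'$ is either zero or trapezoidal of span $d(D)-2$.

As $0\le F\le P$ coefficientwise, and $F$ and $P$ have the same span, they have the same lowest and highest exponents. Both are symmetric, so $F'=P-F$ is symmetric about their common centre. By Lemma~\ref{lem:trap}(2), the polynomial $P$ is trapezoidal.
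\end{proof}

\begin{exem}
For the closure of $(\sigma_1\sigma_2^{-1})^2$, the middle Seifert circle has length two. The diagrams $D_A$ and $D_B$ are Hopf links, while $D_A'$ and $D_B'$ are unknots. Lemma~\ref{lem:cut} gives $t(1+t)^2+t^2=t(1+3t+t^2)$, as expected for the figure-eight knot.
\end{exem}

\subsection{Twist-concentrated links}\label{sub:twist}

A twist region is \emph{coherent} if its two strands are oriented in the same direction. The following statement contains \cite[Theorems~2.6 and~2.11]{AJK}. The proof is a condensed form of the one given there.

\begin{theo}\label{thm:twist}
Suppose that a connected alternating diagram $D$ of $L$ has a coherent twist region with $n\ge2$ crossings. Then the first $n-1$ coefficients of $P(D,e)$ strictly increase until they possibly become constant. In particular, Conjecture~\ref{conj:fox} holds for $L$ if $n-1\ge g(L)+|L|/2$.
\end{theo}

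\begin{proof}
The two edges between consecutive crossings of the region have opposite directions. By \eqref{eq:side}, we can label these crossings $v_1,\dots,v_n$ so that $v_i\to v_{i+1}$ has weight $1$ and $v_{i+1}\to v_i$ has weight $t$. Mark the edge $e$ of weight $1$ entering $v_1$, and let $e'$ be the edge of weight $t$ entering $v_n$.

An admissible selection picks $e$ and contains no $2$-cycle in the region. So it picks weight $t$ at exactly the last $j$ of the $v_i$, for some $0\le j\le n-1$. If $j=0$, the only condition on the other crossings is that their edges form no cycle outside the region. If $j\ge1$, the walk from the tail of $e'$ must in addition meet $v_1$ before $v_n$. Writing $\gamma$ and $\beta$ for the corresponding total weights, we obtain
\[
P(D,e)=\gamma+(t+\dots+t^{n-1})\beta,\qquad 0\le\beta\le\gamma\ \text{ coefficientwise}.
\]
Hence $P(D,e)$ and $\gamma$ have the same lowest exponent. Moreover, $\gamma=P(D_1,e)$, where $D_1$ has a single crossing in place of the region, so $\gamma$ has span $d(D)-(n-1)$. It follows that $\gamma$ does not contribute to the top $n-1$ coefficients of $P(D,e)$. These are therefore the partial sums of the coefficients of $\beta$, taken from the top. Lemma~\ref{lem:gaps}, applied with $j=1$ prescribed, shows that they strictly increase until they become constant. Both claims follow by symmetry, as $P(D,e)$ has $2g(L)+|L|$ coefficients.
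\end{proof}

\section{A conjecture of Hirasawa and Murasugi}\label{sec:HM}

When $\Delta_L(-t)$ is trapezoidal, the number of its equal middle coefficients is the \emph{stable length} $\mathrm{sl}(L)$. Equivalently, it is the least $m$ for which $[m]$ occurs. Hirasawa and Murasugi \cite{HM} conjectured that it is bounded in terms of the signature $\sigma(L)$. For short sums, the bound was obtained in \cite{AJK}. We derive it from two results of Murasugi \cite{Mur65}: the signature is additive under the Murasugi decomposition of an alternating diagram, and $|\sigma|=d(D)$ for a connected special alternating diagram $D$.

\begin{coro}
Every link $L$ as in Theorem~\ref{thm:main} satisfies $\mathrm{sl}(L)\le|\sigma(L)|+1$.
\end{coro}

\begin{proof}
We show by the same induction that $[\,|\sigma(L)|+1\,]$ occurs. For a special diagram, this is the top term $[d(D)+1]$. Otherwise, put $a:=|\sigma(D_A)|$ and $b:=|\sigma(D_B)|$, so that $|\sigma(L)|$ equals $a+b$ or $|a-b|$. By \eqref{eq:CG}, both $[a+b+1]$ and $[\,|a-b|+1\,]$ occur in $[a+1][b+1]$, and hence in the product of the polynomials of $D_A$ and $D_B$. The term $F'$, if present, has no negative multiplicities.
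\end{proof}

\end{document}
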